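\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\V}{\mathcal V}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Wishart exponential families on Hankel and Toeplitz cones:\\ a dimension-free Gindikin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_n$ be the determinant on the cone of positive definite Hankel matrices, or equivalently Hermitian Toeplitz matrices, of order $n+1$. A Wishart family of shape $\beta$ exists when $\Delta_n^{-\beta}$ is the Laplace transform of a positive measure. Gindikin's theorem gives this for half-integers and for $\beta\ge n/2$. We prove that it holds, in every dimension, for all $\beta\ge1$ and for the discrete series $\beta=1-1/p$, $p=1,2,\ldots$. We also prove that it fails for $1/2<\beta<2/3$ as soon as $n\ge4$. The Riesz density is computed for all $\beta>1/2$ in terms of a solution of the Knizhnik--Zamolodchikov equations. As a consequence, permanental processes with the sine, Airy and Bessel kernels exist for every index $\beta\ge1$ and every index $1-1/p$.

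\medskip\noindent
{\bf Keywords} Wishart distribution $\cdot$ Gindikin set $\cdot$ Toeplitz matrix $\cdot$ Knizhnik--Zamolodchikov equations $\cdot$ permanental process
\end{abstract}

\section{Introduction}

A theory of Wishart laws on a cone starts with a Riesz measure, that is, a positive measure whose Laplace transform is a power function. On the cone $S_{n+1}^+$ of positive definite matrices, $\det^{-\beta}$ is such a transform exactly when
\begin{equation}\label{gindikin}
\beta\in\{0,\tfrac12,1,\ldots,\tfrac n2\}\cup(\tfrac n2,\infty)
\end{equation}
(Gindikin 1975). Homogeneous cones were treated by Gindikin (1975), Ishi (2000) and Graczyk and Ishi (2014). Cones of decomposable graphs were treated by Dawid and Lauritzen (1993) and Letac and Massam (2007). Graczyk, Ishi and Mamane (2017) studied in detail the non-homogeneous cones of nearest neighbour interactions. All these constructions rest on a triangular recursion, which splits the Laplace integral into gamma and Gaussian integrals.

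Much less is known without such a recursion. Scott and Sokal (2014) and Kozhasov, Micha{\l}ek and Sturmfels (2019) obtain positivity for linear spaces of matrices by restricting \eqref{gindikin}. Royen (2016) roughly halves the threshold for multivariate gamma laws, and Salazar (2026) treats graphs of bounded treewidth. Wei (2026) proves that $\beta\ge4096m^2$ suffices for every hyperbolic polynomial in $m$ variables. These bounds grow with the dimension or with the width of the model.

This article deals with translation invariant interactions of arbitrary range, described by Toeplitz concentration matrices. It is convenient to use the equivalent Hankel form. Let $\Delta_n(y)=\det(y_{i+j})_{0\le i,j\le n}$. The {\it Gindikin set} $\Lambda_n$ is the set of $\beta\ge0$ for which $\Delta_n^{-\beta}$, on positive definite Hankel matrices, is the Laplace transform of a positive measure. The zeta integrals of $\Delta_n$ were recently studied by Lin (2026). To our knowledge, no part of $\Lambda_n$ beyond \eqref{gindikin} has been described for general $n$.

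\begin{thm}\label{main}
Let $n\ge1$.
\begin{enumerate}
\item The set $\Lambda_n$ contains
\[
\Bigl\{0,\frac12,\frac23,\frac34,\ldots\Bigr\}\cup\Bigl[1-\frac1{n+2},\infty\Bigr).
\]
\item It does not meet $(0,\frac12)$. If $n\ge4$, it does not meet $(\frac12,\frac23)$.
\end{enumerate}
\end{thm}

Thus the threshold $n/2$ is replaced by a constant, and the best dimension-free constant lies in $[\frac23,1]$. The description of $\Lambda_n$ is not complete. In particular, we do not decide the intervals $(1-\frac1p,1-\frac1{p+1})$ for $3\le p\le n+1$.

Our method replaces the triangular recursion by differential equations from conformal field theory. The Riesz density solves the equations of Belavin, Polyakov and Zamolodchikov (1984) with central charge $13-6\theta-6/\theta$, where $\theta=2-\beta$. The shapes $1-1/p$, $p\ge2$, give the charges $1-6/(p(p+1))$ of Friedan, Qiu and Shenker (1984). We borrow the following ideas and verify directly the identities that we need.
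\begin{itemize}
\item Pairing a solution of the equations of Knizhnik and Zamolodchikov (1984) with a level one solution is the coset construction of Goddard, Kent and Olive (1986).
\item Lemma \ref{duality} is a form of level-rank duality (Frenkel 1982; Nakanishi and Tsuchiya 1992).
\item Lemma \ref{lindblad} uses completely positive generators, as in Lindblad (1976).
\item The single-valuedness argument of Section \ref{gap} follows Dotsenko and Fateev (1984).
\end{itemize}

{\it Plan of the article.} Section \ref{prelim} introduces the cones. Section \ref{pde} characterizes the Riesz density for large $\beta$ by differential equations and boundary values. Section \ref{kz} solves these equations, and Section \ref{formula} extends the resulting formula to $\beta>1/2$ (Theorem \ref{density}). The two parts of Theorem \ref{main} are proved in Sections \ref{pos} and \ref{gap}. Section \ref{appl} treats the Wishart families and their relation with permanental processes. Two standard lemmas on linear systems are proved in the Appendix.

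\section{Preliminaries on Hankel matrices and related cones}\label{prelim}

\subsection{Riesz distributions}

Let $V_n$ be the space of real polynomials $P(x)$ of degree at most $2n$, with Lebesgue measure $dP$ in the coefficients. For $y\in V_n^*$ put $y_j=y(x^j)$ and $H(y)=(y_{i+j})_{0\le i,j\le n}$. The cone $\mathcal P_n=\{y:H(y)>0\}$ is dual to the cone $\mathcal Q_n$ of nonnegative polynomials.

The map $\pi(X)=\sum X_{ij}x^{i+j}$ satisfies $y(\pi(X))=\tr H(y)X$, and it is proper on the closure of $S^+_{n+1}$. The classical Riesz distribution is entire in $\beta$. For $\beta>n/2$ it is the measure
\[
\frac{|X|^{\beta-(n+2)/2}\,dX}{\Gamma_{n+1}(\beta)},\qquad
\Gamma_m(\beta)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(\beta-j/2),
\]
where $dX=\prod_{i\le j}dX_{ij}$; see Faraut and Kor\'anyi (1994, Ch.~VII). Let $R_\beta$ be its image under $\pi$. Then $R_\beta$ is entire in $\beta$, is supported in $\mathcal Q_n$, and has Laplace transform $\Delta_n^{-\beta}$. So $\beta\in\Lambda_n$ if and only if $R_\beta$ is a positive measure. We use four elementary facts.
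\begin{itemize}
\item $R_\beta$ is homogeneous of degree $(n+1)\beta-2n-1$. It is invariant under the action of $SL_2(\R)$ on $V_n$, viewed as binary forms.
\item For real $\beta>2n+3$, $R_\beta$ has a $C^2$ density $f$. This follows by Fourier inversion from $|\Delta_n(y+\ii y')|\ge c_y(1+|y'|)$.
\item $\Lambda_n$ contains the set \eqref{gindikin}, and $\Lambda_1=\{0\}\cup[\frac12,\infty)$.
\item $\Lambda_{n+1}\subset\Lambda_n$. Indeed, with $y_{2n+1}=0$ and $y_{2n+2}=t\to\infty$ we have $\Delta_{n+1}/t\to\Delta_n$, and the continuity theorem for Laplace transforms applies.
\end{itemize}

\subsection{Root coordinates}

Throughout, $\lambda=1-\beta$ and $\theta=2-\beta$. Let $U$ be the connected open set of polynomials
\[
P=a\prod_{j=1}^n(x-z_j)(x-\bar z_j),\qquad a>0,\quad z_j=\xi_j+\ii\eta_j,\quad\eta_j>0,
\]
with distinct $z_j$. The convex set
\[
D=\{z:\ \xi_1<\cdots<\xi_n,\ \eta_j>0\}
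\]
parametrizes, together with $a$, almost all of $\mathcal Q_n$.

Write $w=(z_1,\ldots,z_n,\bar z_1,\ldots,\bar z_n)$, $w_{ij}=w_i-w_j$ and $\partial_i=\partial/\partial w_i$. We denote by $\V$ the Vandermonde product, with $\V(\xi)>0$ on $D$. Then
\begin{equation}\label{jac}
dP=2^na^{2n}|\V(w)|\,da\,d\xi\,d\eta .
\end{equation}
Finally, put $d_{ij}=-\ii(z_i-\bar z_j)$. The matrix $(d_{ij}^{-1})$ is positive semidefinite, because
\begin{equation}\label{cauchy}
d_{ij}^{-1}=\int_0^\infty e^{\ii uz_i}\,\overline{e^{\ii uz_j}}\,du .
\end{equation}

\section{Differential equations and boundary values of the Riesz density}\label{pde}

In this section $\beta>2n+3$ is real.

\begin{pro}\label{bpz}
On $U$ the density $f$ is real analytic and satisfies
\begin{equation}\label{BPZ}
\partial_i^2f+\theta\sum_{j\ne i}\frac{\partial_if-\partial_jf}{w_{ij}}=0,\qquad i=1,\ldots,2n.
\end{equation}
\end{pro}

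\begin{proof}
For $P,g\in V_n$ let
\[
b(P,g)=\frac{P(s)g(t)-P(t)g(s)}{s-t}=\sum_{k,l}b_{kl}s^kt^l .
\]
The gradient of $\log\Delta_n$ at $y$ is the polynomial $K=\pi(H(y)^{-1})$. We claim that
\begin{equation}\label{bez}
(y\otimes y)\,b(K,g)=-y(g').
\end{equation}
By Gauss quadrature, $y=\sum_{i=0}^nc_i\delta_{t_i}$ with $c_i>0$ and distinct $t_i$. Then $K=\sum\ell_i^2/c_i$, where the $\ell_i$ are the Lagrange polynomials. Hence $K(t_i)=1/c_i$ and $K'(t_i)=2\sigma_i/c_i$, with $\sigma_i=\sum_{j\ne i}(t_i-t_j)^{-1}$. In the double sum \eqref{bez}, the off-diagonal terms give $-2\sum c_ig(t_i)\sigma_i$. The diagonal terms give $2\sum c_ig(t_i)\sigma_i-y(g')$. This proves the claim.

We have $\int Pe^{-y(P)}f\,dP=\beta K\Delta_n^{-\beta}$. Therefore \eqref{bez} is the Laplace transform of
\[
\sum_{k,l}\mathrm D_k\mathrm D_l(b_{kl}f)+\beta\,\mathrm D_{g'}f=0,
\]
where $\mathrm D_h$ is the derivative in the direction $h\in V_n$ and $\mathrm D_k=\mathrm D_{x^k}$. The $b_{kl}$ are linear in $P$. Taking $g=x^m$ shows that $\sum_{k,l}(\mathrm D_kb_{kl})t^l=-g'(t)$. Thus
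\[
\sum_{k,l} b_{kl}\mathrm D_k\mathrm D_lf-\theta\,\mathrm D_{g'}f=0,
\]
and this extends to complex $g$ by linearity.

At $P\in U$ take $g=P_i:=P/(x-w_i)$. Then $b(P,P_i)=P_i(s)P_i(t)$ and $P_i'=\sum_{j\ne i}(P_i-P_j)/w_{ij}$. Since $P$ is affine in $w_i$ and $\partial_iP=-P_i$, we obtain \eqref{BPZ}.

By \eqref{BPZ}, $\sum_j\partial_{z_j}^2\partial_{\bar z_j}^2f$ is a combination of derivatives of order at most three, with analytic coefficients. This equation is elliptic, so $f$ is analytic in $z$. Homogeneity takes care of $a$.
\end{proof}

Put
\[
C_\beta=\frac1{2^n\pi^{n/2}\,\Gamma(\beta)\,\Gamma(\beta-\frac12)^n}.
\]

\begin{pro}\label{boundary}
Near each point $(\xi,0)$ with $\xi_1<\cdots<\xi_n$,
\[
f=C_\beta\,a^{(n+1)\beta-2n-1}\prod_j\eta_j^{2\beta-3}\cdot u(\xi,\eta),
\]
where $u$ is analytic across $\eta=0$ and $u(\xi,0)=\V(\xi)^{2\beta-4}$. There is only one solution of \eqref{BPZ} of this form.
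\end{pro}

\begin{proof}
By the Schur complement, $X\in S_{n+1}^+$ corresponds to a triple $(a,Q,S)$, with $Q$ monic of degree $n$, $S\in S_n^+$ and $\pi(X)=a(Q^2+\pi(S))$. The Riesz measure becomes
\[
\Gamma_{n+1}(\beta)^{-1}a^{(n+1)\beta-1}|S|^{\beta-(n+2)/2}\,da\,dQ\,dS .
\]
Let $Q_0$ be monic with $n$ simple real roots. Then $Q_0^2$ has only one positive semidefinite preimage under $\pi$. By properness, if $\pi(X)/a$ is near $Q_0^2$, then $Q$ is near $Q_0$ and $S$ is near $0$. We may therefore write
\[
Q=\prod_j(x-q_j),\qquad
\pi(S)=Q^2\sum_{j,k}\frac{r_jr_kC_{jk}}{(x-q_j)(x-q_k)},
\]
where $r_j>0$ and $C$ is the correlation matrix of $S$ in the basis $Q/(x-q_j)$. This basis has determinant $\pm\V(q)$, and $dQ=\V(q)\,dq$. So the measure is
\[
2^n\Gamma_{n+1}(\beta)^{-1}a^{(n+1)\beta-1}\V(q)^{2\beta}\prod_j r_j^{2\beta-2}\,|C|^{\beta-(n+2)/2}\,da\,dq\,dr\,dC .
\]
The integral of the $C$-factor is $\Gamma_n(\beta-\frac12)/\Gamma(\beta-\frac12)^n$.

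At $x=q_j+r_j\zeta$ we have $P/(aQ^2)=1+\zeta^{-2}+O(|r|)$, analytically in all variables near $\zeta=\ii$. Hence $z_j=q_j+r_j\zeta_j(q,r,C)$, where $\zeta_j$ is analytic and equals $\ii$ at $r=0$. Uniformly in $C$, which ranges over a bounded set, the map $(q,r)\mapsto(\xi,\eta)$ is an analytic diffeomorphism near $r=0$. Its Jacobian and the ratios $r_j/\eta_j$ are analytic and equal $1$ at $r=0$. Integrating over $C$ and dividing by \eqref{jac} gives the stated form.

For uniqueness, let $\prod\eta_j^{2\beta-3}\cdot v$ solve \eqref{BPZ}, with $v$ analytic and $v(\xi,0)=0$. Suppose $v\ne0$. Take a monomial $\eta^{m}$ of lowest total degree in $v$, and $j$ with $m_j>0$. Add the equations for $z_j$ and $\bar z_j$. The only part that lowers the degree in $\eta$ by two is
\[
-\tfrac12\bigl(\partial_{\eta_j}^2+2\theta\eta_j^{-1}\partial_{\eta_j}\bigr).
\]
It multiplies our term by $-\frac12m_j(m_j+2\beta-3)\eta_j^{-2}$, which is not zero. This is a contradiction.
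\end{proof}

\section{The Knizhnik--Zamolodchikov system}\label{kz}

\subsection{Matrix form}

Let $k\ge1$ be an integer. On $(\C^k)^{\otimes n}$, let $E^{(i)}_{ab}$ be the matrix units acting on the $i$-th factor. Let $s_{ij}$ exchange the factors $i$ and $j$. For an operator $\Psi$ on this space define
\[
L_{ij}\Psi=s_{ij}\Psi,\qquad R_{ij}\Psi=\Psi s_{ij},\qquad
T_{ij}\Psi=\sum_{a,b}E^{(i)}_{ab}\Psi E^{(j)}_{ba}.
\]
These maps are symmetric for the bilinear form $\langle\Psi,\Psi'\rangle=\sum\Psi_{\alpha\gamma}\Psi'_{\alpha\gamma}$. Put
\begin{align*}
\omega^\circ&=\sum_{i<j}\bigl(L_{ij}\,d\log(z_i-z_j)+R_{ij}\,d\log(\bar z_i-\bar z_j)\bigr)-\sum_{i,j}T_{ij}\,d\log(z_i-\bar z_j),\\
\omega&=\omega^\circ-d\log|\V(z)|^2 .
\end{align*}
The system
\begin{equation}\label{KZ}
d\Psi=\lambda\,\omega\Psi
\end{equation}
is, up to a scalar factor, the Knizhnik--Zamolodchikov system of $\mathfrak{gl}_k$ for $n$ copies of $\C^k$ and $n$ copies of its dual. It is integrable for every $\lambda$.

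\begin{lem}\label{exist}
If $k\operatorname{Re}\lambda<1$, then \eqref{KZ} has a unique solution $\Psi=\Psi_{k,\lambda}$ on $D$ such that $\prod\eta_j^{k\lambda}\cdot\Psi$ is analytic across $\eta=0$ and equals $\V(\xi)^{-2\lambda}\Id$ there. It is holomorphic in $\lambda$, commutes with $U(k)$, and is Hermitian for real $\lambda$. As a single $\eta_j$ tends to $0$,
\begin{equation}\label{face}
\eta_j^{k\lambda}\Psi(z)\longrightarrow\prod_{l\ne j}|z_l-\xi_j|^{-2\lambda}\;\Id_j\otimes\Psi\bigl((z_l)_{l\ne j}\bigr).
\end{equation}
\end{lem}

\begin{proof}
The system for $\prod\eta_j^{k\lambda}\cdot\Psi$ has residue $\lambda(k-T_{jj})$ on $\eta_j=0$. Since $T_{jj}^2=kT_{jj}$, its eigenvalues are $0$ and $k\lambda$. It annihilates the operators $\Id_j\otimes\Psi'$. On these operators $T_{lj}=L_{lj}$ and $T_{jl}=R_{lj}$ for $l\ne j$. So the system induced on $\eta_j=0$ is the system for the other $n-1$ points, with the scalar factor shown in \eqref{face}.

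In particular $\V(\xi)^{-2\lambda}\Id$ solves the system induced on $\eta=0$. Lemma \ref{frob} gives $\Psi$ near $\eta=0$, and it continues to the convex set $D$. The equations in the variables $\eta_l$, $l\ne j$, are regular across $\eta_j=0$. Hence the limit \eqref{face} exists on the whole face, where it is identified by uniqueness. The two symmetry properties also follow from uniqueness.
\end{proof}

\subsection{The case $k=2$}

Let $W$ be the space of functions on the $n$-element subsets $I$ of $\{1,\ldots,2n\}$. The transpositions $s_{ij}$ act on $W$. Index the basis of $(\C^2)^{\otimes n}$ by subsets of $\{1,\ldots,n\}$. Identify $\psi\in W$ with the matrix
\[
\Psi_{AB}=(-1)^{|B|}\psi_{A\cup(n+B^c)}\quad(|A|=|B|),\qquad\Psi_{AB}=0\quad(|A|\ne|B|).
\]
For $i,j\le n$, the maps $s_{ij}$, $s_{n+i,n+j}$ and $1-s_{i,n+j}$ correspond to $L_{ij}$, $R_{ij}$ and $T_{ij}$. So \eqref{KZ} becomes
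\begin{equation}\label{KZ2}
\partial_i\psi=-\lambda A_i\psi,\qquad A_i=\sum_{j\ne i}\frac{1-s_{ij}}{w_{ij}} .
\end{equation}

Define $\rho\in W$ by
\[
\rho_I=\prod_{i\in I,\,j\notin I}w_{ij}^{-1}.
\]
Its matrix is $\ii^{n^2}G$. Here, for $|A|=|B|$ and $u_A=\prod_{i\in A,j\notin A}(z_i-z_j)$,
\begin{equation}\label{G}
G_{AB}=\frac1{u_A\overline{u_B}}\prod_{i\in A,\,j\in B}d_{ij}^{-1}\prod_{i\notin A,\,j\notin B}d_{ij}^{-1}.
\end{equation}
By Cauchy's determinant formula, each of the two products is a minor of $(d_{ij}^{-1})$ multiplied by a factor $c_A\overline{c_B}$. Compound matrices and Schur products preserve positivity, so $G\ge0$.

\begin{pro}\label{coset}
If $\psi$ solves \eqref{KZ2}, then $\langle\psi,\rho\rangle=\sum_I\psi_I\rho_I$ solves \eqref{BPZ}.
\end{pro}

\begin{proof}
We have $\partial_i\langle\psi,h\rangle=\langle\psi,\nabla_ih\rangle$ with $\nabla_i=\partial_i-\lambda A_i$. It suffices to check \eqref{BPZ} for $\rho$, with $\nabla_i$ in place of $\partial_i$. Since $\rho_{I^c}=(-1)^n\rho_I$, we may consider a component $I$ containing $i$. Put
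\[
\alpha_r=\sum_{l\in I\setminus i}w_{il}^{-r},\qquad\gamma_r=\sum_{j\notin I}w_{ij}^{-r},\qquad
\varphi(x)=\frac{\prod_{l\in I\setminus i}(x-w_l)}{\prod_{j\notin I}(x-w_j)} .
\]
For $j\notin I$, the ratio $r_j=\rho_{s_{ij}I}/\rho_I$ equals $-\operatorname{Res}_{w_j}\varphi/(w_{ij}\varphi(w_i))$. The partial fraction expansion of $\varphi$ gives
\[
\sum_j\frac{r_j}{w_{ij}}=\frac{\varphi'}{\varphi}(w_i)=\alpha_1-\gamma_1,\qquad
\sum_j\frac{r_j}{w_{ij}^2}=-\frac{(\alpha_1-\gamma_1)^2-\alpha_2+\gamma_2}2 .
\]
Hence $(\nabla_i\rho)_I=m_i(I)\rho_I$, with $m_i(I)=\lambda\alpha_1-(1+2\lambda)\gamma_1$. In general $m_i=\sum_le_{il}/w_{il}$, where $e_{il}=\lambda$ if $i$ and $l$ lie on the same side of $I$, and $e_{il}=-1-2\lambda$ otherwise. In particular, for $j\notin I$,
\[
m_i(s_{ij}I)=\lambda\gamma_1-(1+2\lambda)\alpha_1-\frac{1+3\lambda}{w_{ij}} .
\]
Applying $\nabla_i$ again and using the two sums above, we get $(\nabla_i^2\rho)_I=-(1+\lambda)Z\rho_I$, where
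\[
Z=\frac\lambda2\alpha_1^2+\lambda\alpha_1\gamma_1-\frac{2+5\lambda}2\gamma_1^2+\frac{3\lambda}2\alpha_2-\frac{2+3\lambda}2\gamma_2 .
\]
On the other hand,
\[
\sum_{j\ne i}\frac{m_i-m_j}{w_{ij}}=\sum_{j\ne i}\frac{2e_{ij}}{w_{ij}^2}+\sum_{\substack{j<l\\ j,l\ne i}}\frac{e_{ij}+e_{il}-e_{jl}}{w_{ij}w_{il}} .
\]
The last numerator is $-2-5\lambda$ when $j,l\notin I$, and $\lambda$ otherwise. So this sum equals $Z$. Since $\theta=1+\lambda$, the proof is complete.
\end{proof}

\section{Explicit formula for the Riesz density}\label{formula}

For $\operatorname{Re}\beta>1/2$ and $z\in D$ put
\[
g_\beta(z)=\langle\Psi_{2,1-\beta}(z),G(z)\rangle .
\]

\begin{thm}\label{density}
For $\operatorname{Re}\beta>1/2$, the function $g_\beta$ continues to a single-valued, symmetric, real analytic function of $n$ distinct points of the upper half-plane. The distribution $R_\beta$ is the locally integrable function which vanishes outside $\mathcal Q_n$ and equals
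\begin{equation}\label{f}
C_\beta\,a^{(n+1)\beta-2n-1}\,g_\beta(z)\qquad\text{on }U .
\end{equation}
\end{thm}

The proof needs an estimate near multiple roots.

\begin{lem}\label{integrable}
On bounded subsets of $D$, the functions $g_\beta|\V(w)|$ have an integrable majorant, locally uniformly in $\operatorname{Re}\beta>1/2$.
\end{lem}

\begin{proof}
Let $\operatorname{Re}\lambda\le\frac12-\varepsilon$, with $0<\varepsilon<\frac12$. Follow the path $z_j(t)=z_j+t(j+\ii)$, $0\le t\le1$. It stays in $D$ and ends in a fixed compact subset of $D$. Each difference $w_{ij}$ and its velocity lie in a common closed quadrant, so $|w_{ij}(t)|\ge c(|w_{ij}|+t)$. It follows that $\frac d{dt}\log w_{ij}(t)$ differs from $t^{-1}1_{\{t>|w_{ij}|\}}$ by a function of bounded $L^1$ norm. Thus
\[
\dot\psi=-\frac\lambda t\sum_{i<j,\ |w_{ij}|<t}(1-s_{ij})\psi+E(t)\psi,\qquad\int_0^1\|E\|\,dt\le C .
\]

Consider the graph joining $i$ and $j$ when $|w_{ij}|<t$. Below, $\sum_m$ runs over the sizes $m\ge2$ of its connected components. Each $1-s_{ij}$ is positive semidefinite. On $(\C^2)^{\otimes m}$, the operator $\sum_{i<j}(1-s_{ij})$ equals $m(m+2)/4-J(J+1)$ on the component of spin $J$. Gronwall's inequality therefore gives
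\[
\|\psi\|\le C\exp\int_0^1\sum_m\Bigl(\frac12-\varepsilon\Bigr)\frac{m(m+2)}4\,\frac{dt}t .
\]
A subset $I$ separates at most $m^2/4$ pairs of a component, and a component has diameter at most $2nt$. Hence
\[
|\rho_I|\le C\exp\int_0^1\sum_m\frac{m^2}4\frac{dt}t,\qquad
|\V(w)|\le C\exp\Bigl(-\int_0^1\sum_m\binom m2\frac{dt}t\Bigr).
\]
For $m\ge2$ we have
\[
\Bigl(\frac12-\varepsilon\Bigr)\frac{m(m+2)}4+\frac{m^2}4-\binom m2\le(1-\varepsilon)(m-1).
\]
The number $\sum_m(m-1)$ counts the edges shorter than $t$ in a minimal spanning tree $\mathcal T$ of the points $w_i$. Consequently
\[
|g_\beta\V(w)|\le C\prod_{\{i,j\}\in\mathcal T}|w_{ij}|^{\varepsilon-1}.
\]

For each of the finitely many trees, these $w_{ij}$ are linearly independent complex linear forms in $(\xi,\eta)$. By multilinearity of the exterior product, we can replace each of them by its real or imaginary part and keep them independent. So the product is locally integrable.
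\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
By \eqref{G}, $\prod\eta_j\cdot G$ is analytic across $\eta=0$, where it equals $2^{-n}\V(\xi)^{-2}\Id$. By Lemma \ref{exist}, the function \eqref{f} therefore has the boundary behaviour of Proposition \ref{boundary}. It solves \eqref{BPZ} by Proposition \ref{coset}.

For real $\beta>2n+3$, it follows that \eqref{f} equals $f$ near the boundary, and hence along every path of analytic continuation in $U$. So $g_\beta$ is single-valued and symmetric for these $\beta$. Both properties persist for $\operatorname{Re}\beta>1/2$ by holomorphy in $\beta$.

By Lemma \ref{integrable} and \eqref{jac}, formula \eqref{f} defines a holomorphic family of distributions on $\{a\ne0\}$. It agrees with $R_\beta$ for large real $\beta$, hence for $\operatorname{Re}\beta>1/2$. Every nonzero polynomial can be moved into $\{a\ne0\}$ by $SL_2(\R)$. Thus $R_\beta$ is a locally integrable function away from $0$. Finally, its degree of homogeneity has real part greater than $-\dim V_n$. So it is integrable near $0$ and has no part supported at $0$.
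\end{proof}

For real $\beta>1/2$ we conclude that
\begin{equation}\label{criterion}
\beta\in\Lambda_n\iff g_\beta\ge0 .
\end{equation}

\section{Existence of Riesz measures}\label{pos}

Since $G\ge0$, it suffices to prove that $\Psi_{2,\lambda}\ge0$. We first treat $\lambda\le0$.

\begin{lem}\label{lindblad}
For every integer $k\ge1$ and every $\lambda\le0$, we have $\Psi_{k,\lambda}\ge0$ on $D$.
\end{lem}

\begin{proof}
Move all the points upwards at unit speed. The differences $z_i-z_j$ are constant, so \eqref{KZ} and \eqref{cauchy} give
\begin{equation}\label{flow}
\dot\Psi=-2\lambda\sum_{i,j}d_{ij}^{-1}T_{ij}\Psi=-2\lambda\int_0^\infty\sum_{a,b}J_{ab}(u)\,\Psi\,J_{ab}(u)^*\,du,
\end{equation}
where $J_{ab}(u)=\sum_ie^{\ii uz_i}E^{(i)}_{ab}$. The right side is a positive map of $\Psi$. Hence positive definiteness is preserved by this motion.

We show by induction on $n$ that $\Psi>0$ when the $\eta_j$ are distinct. Lower all the points together until the lowest one is close to the real axis. There $\Psi>0$, by \eqref{face} and the induction hypothesis. Now move back up. Arbitrary $z\in D$ are covered by continuity.
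\end{proof}

For $\sigma\in S_n$ let $\delta_\sigma$ be the permutation operator on $(\C^k)^{\otimes n}$ with entries $\prod_i1_{\{\alpha_i=\gamma_{\sigma(i)}\}}$. For $l\ne i$,
\begin{equation}\label{perm}
T_{i,\sigma(i)}\delta_\sigma=k\,\delta_\sigma,\qquad
T_{i,\sigma(l)}\delta_\sigma=L_{il}\delta_\sigma=\delta_{\sigma\circ(il)} .
\end{equation}
Put $\kappa_\sigma=\prod_id_{i,\sigma(i)}^{-1}$. The next lemma changes the sign of $\lambda$.

\begin{lem}\label{duality}
Let $k\ge1$ be an integer, $\lambda=1/(k+2)$ and $\Xi=\Psi_{k,-\lambda}$. Then
\begin{equation}\label{dual}
\Psi_{2,\lambda}=\Bigl(\frac2k\Bigr)^n|\V(z)|^{-4\lambda}\sum_{\sigma\in S_n}\sgn(\sigma)\,\kappa_\sigma\,\langle\delta_\sigma,\Xi\rangle\,\delta_\sigma ,
\end{equation}
where the last $\delta_\sigma$ acts on $(\C^2)^{\otimes n}$.
\end{lem}

\begin{proof}
Let $\Phi=\sum_\sigma\sgn(\sigma)\kappa_\sigma\,\delta_\sigma\otimes\delta_\sigma$, acting on $(\C^2)^{\otimes n}\otimes(\C^k)^{\otimes n}$. We claim that
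\begin{equation}\label{fermion}
(k+2)\,d\Phi=(\omega^\circ\otimes1+1\otimes\omega^\circ)\Phi .
\end{equation}
By \eqref{perm}, the $dz_i$-component of $\omega^\circ\delta_\sigma$ is
\[
-\frac k{z_i-\bar z_{\sigma(i)}}\,\delta_\sigma+\sum_{l\ne i}\frac{z_l-\bar z_{\sigma(l)}}{(z_i-z_l)(z_i-\bar z_{\sigma(l)})}\,\delta_{\sigma\circ(il)},
\]
with $2$ in place of $k$ in the first tensor factor. The first terms add up to $(k+2)\partial_i\Phi$. The $l$-th coefficient, multiplied by $\kappa_\sigma$, does not change when $\sigma$ is replaced by $\sigma'=\sigma\circ(il)$. So the term $\delta_{\sigma'}\otimes\delta_\sigma$ arises twice, once from $\sigma$ and once from $\sigma'$, with opposite signs. The $d\bar z_i$-components follow by taking adjoints. This proves \eqref{fermion}.

The sum $\Psi'$ in \eqref{dual} is the pairing of $\Phi$ with $\Xi$ in the second factor. Since $\omega^\circ$ is symmetric and $d\Xi=-\lambda\omega\Xi$, we obtain
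\[
d\Psi'=\lambda(\omega^\circ+d\log|\V(z)|^2)\Psi'.
\]
Hence the right side of \eqref{dual} solves \eqref{KZ}.

The function $\prod\eta_j\cdot\Phi$ is analytic across $\eta=0$ and equals $2^{-n}\Id$ there. Moreover $k\lambda-1=-2\lambda$ and $\langle\Id,\Id\rangle=k^n$. So the right side of \eqref{dual} has the boundary behaviour that defines $\Psi_{2,\lambda}$ in Lemma \ref{exist}.
\end{proof}

\begin{proof}[Proof of Part 1 of Theorem \ref{main}]
The values $0$ and $\frac12$ belong to \eqref{gindikin}. For $\beta\ge1$, use Lemma \ref{lindblad} with $k=2$ and \eqref{criterion}.

Let $\beta=1-1/(k+2)$ with an integer $k\ge1$. By Lemma \ref{lindblad}, $\Xi\ge0$. Hence $\sigma\mapsto\langle\delta_\sigma,\Xi\rangle$ is a positive definite function on $S_n$. So are $\sgn(\sigma)$ and, by \eqref{cauchy}, $\kappa_\sigma$. Their product $\phi$ is positive definite, and therefore $\sum\phi(\sigma)\delta_\sigma\ge0$. Thus $\Psi_{2,\lambda}\ge0$ by \eqref{dual}, and $\beta\in\Lambda_n$.

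It remains to treat $\beta=1-1/(k+2)$ for real $k\ge n$. Regard the $\delta_\sigma$ as a basis of the group algebra of $S_n$, and define $T_{ij}$ by \eqref{perm}. Put $\langle\delta_\sigma,\delta_\tau\rangle=k^{c(\sigma^{-1}\tau)}$, where $c$ counts cycles. The algebraic identities used in Lemmas \ref{exist} and \ref{duality} are polynomial in $k$ and hold for all integers $k\ge n$. So both lemmas hold for real $k$, with $\Xi$ in the group algebra.

The group algebra acts faithfully on $(\C^n)^{\otimes n}$. The map $\sum d_{ij}^{-1}T_{ij}$ is the sum of the corresponding map for $k=n$ and of
\[
\delta_\sigma\mapsto(k-n)\Bigl(\sum_id_{i,\sigma(i)}^{-1}\Bigr)\delta_\sigma .
\]
The latter multiplies coefficients by a positive definite function, so it preserves positivity. The proof of Lemma \ref{lindblad} now gives $\Xi\ge0$.

Finally, $\sum_\sigma k^{c(\sigma)}\delta_\sigma$ is central. It acts on an irreducible representation by the product of the numbers $k+\text{content}$ over the boxes of the Young diagram, and these are positive. So $\langle\delta_\sigma,\Xi\rangle$ is again a positive definite function, and we conclude as before.
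\end{proof}

\section{A gap in the Gindikin set}\label{gap}

Since $\Lambda_{n+1}\subset\Lambda_n$, Part 2 of Theorem \ref{main} will follow if $g_\beta$ takes a negative value for $n=4$ and $\frac12<\beta<\frac23$. In this section
\[
\tfrac13<\lambda<\tfrac12,\qquad\tfrac43<\theta<\tfrac32,\qquad k=2 .
\]
We send the four points together towards $\ii\infty$. The limit is governed by the case $n=2$, which we compute first.

\subsection{Quartic polynomials}

For four points $w_1,\ldots,w_4$ put
\begin{gather*}
e_1=w_1w_3+w_2w_4,\qquad e_2=w_1w_2+w_3w_4,\qquad e_3=w_1w_4+w_2w_3,\\
t=\frac{e_3-e_2}{e_1-e_2}.
\end{gather*}
Consider the two solutions
\[
Y_1={}_2F_1(\theta,3\theta-1;2\theta;t),\qquad Y_2=t^{1-2\theta}{}_2F_1(\theta,1-\theta;2-2\theta;t)
\]
of one hypergeometric equation. Near $t=1$ we have $Y_p=\mu_pY_{\rm reg}+\nu_pY_{\rm sing}$. Here $Y_{\rm reg}$ and $(1-t)^{2\theta-1}Y_{\rm sing}$ are holomorphic with value $1$. Gauss's connection formulas give, with $N=\Gamma(1-2\theta)\Gamma(2\theta-1)$,
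\begin{equation}\label{gauss}
\mu_1\nu_1=\frac{N\,\Gamma(2\theta)^2}{\Gamma(\theta)^2\Gamma(1-\theta)\Gamma(3\theta-1)},\qquad
\mu_2\nu_2=\frac{N\,\Gamma(2-2\theta)^2}{\Gamma(1-\theta)^2\Gamma(\theta)\Gamma(2-3\theta)} .
\end{equation}
Both $\Gamma(1-\theta)$ and $\Gamma(2-3\theta)$ are negative. So the two numbers \eqref{gauss} are nonzero and have the same sign.

Let $\Sigma\subset(\C^2)^{\otimes4}$ be the two-dimensional space of $SU(2)$-invariants. It is a subspace of $W$ for $n=2$.

\begin{lem}\label{quartic}
Let $n=2$.
\begin{enumerate}
\item The map $\chi\mapsto\langle\chi,\rho\rangle$ is an isomorphism from the space of local $\Sigma$-valued solutions of \eqref{KZ2} onto the span of $(e_1-e_2)^{1-3\theta}Y_p$, $p=1,2$.
\item The matrix $r^{4\lambda}\Psi(z,z+r)$ does not tend to $0$ as $r\downarrow0$.
\end{enumerate}
\end{lem}

\begin{proof}
The symmetric matrices $X$ with $\pi(X)=P$, for a monic quartic $P$, form a line with coordinate $\tau=2X_{02}$. On it $|X|$ is a cubic in $\tau$. Its roots $e_1,e_2,e_3$ come from the three factorizations of $P$ into quadratics. For $w=(z_1,z_2,\bar z_1,\bar z_2)$ we have
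\[
e_3-e_2=4\eta_1\eta_2,\qquad e_1-e_3=|z_1-z_2|^2,
\]
and $X>0$ exactly for $e_2<\tau<e_3$. For large $\beta$, the density is therefore a constant times
\[
\int_{e_2}^{e_3}\bigl((\tau-e_2)(e_3-\tau)(e_1-\tau)\bigr)^{-\theta}d\tau .
\]
Euler's formula and the normalization at $\eta=0$ give
\[
g_\beta=4^{2\theta-1}(e_1-e_2)^{1-3\theta}Y_2(t).
\]
This extends to our range of $\beta$ by holomorphy.

The solution $\psi$ corresponding to $\Psi$ is $\Sigma$-valued. Since $\mu_2\nu_2\ne0$, the function $Y_2$ and its continuation around $t=1$ are independent. Part 1 follows by counting dimensions.

For $z_2=z_1+r$ and $r\downarrow0$, the function $g_\beta$ has exact order $r^{2-4\theta}=r^{-2-4\lambda}$, because $\nu_2\ne0$. Since $G=O(r^{-2})$, Part 2 follows.
\end{proof}

\subsection{Four points far from the real axis}

Now let $n=4$. The numbers $e_i$ and $t$ are formed from $z_1,\ldots,z_4$.

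\begin{lem}\label{bulk}
For distinct $z_1,\ldots,z_4\in\C$,
\[
\lim_{s\to\infty}s^{8\theta}g_\beta(z_1+\ii s,\ldots,z_4+\ii s)=|e_1-e_2|^{2-6\theta}h(t),
\]
where $h$ is a nonzero Hermitian form in $(Y_1,Y_2)$, single-valued on $\C\setminus\{0,1\}$.
\end{lem}

\begin{proof}
By \eqref{flow}, $\frac d{ds}\Psi=-\frac\lambda s\bigl(\sum T_{ij}+O(1/s)\bigr)\Psi$. On operators commuting with $U(2)$, the map $\sum T_{ij}$ is multiplication by the Casimir operator. This equals $8+2J(J+1)$ on spin $J$. Lemma \ref{lev}, in the variable $1/s$, shows that
\[
M(z)=\lim_{s\to\infty} s^{8\lambda}\Psi(z+\ii s)
\]
exists locally uniformly and is supported on $\Sigma$.

The $T$-terms of \eqref{KZ} disappear in the limit. Thus $M=\sum b_{pq}\chi_p\chi_q^*$, where $\chi_1,\chi_2$ is a basis of $\Sigma$-valued solutions of \eqref{KZ2} for the four points $z_j$. By \eqref{G}, $(2s)^8G(z+\ii s)\to vv^*$. Here $v=(1/u_A)_{|A|=2}$ is the vector $\rho$ of these four points. Lemma \ref{quartic} now gives the stated form of the limit. It is single-valued by Theorem \ref{density}.

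It remains to prove $M\ne0$. Take $z_2=z_1+r$ and $z_4=z_3+r$, with $0<r\le1$ and $\xi_3>\xi_1+1$. As a function of $r$, the matrix $r^{8\lambda}\Psi$ satisfies an equation as in Lemma \ref{lev}, with residue
\[
\lambda(4+L_{12}+R_{12}+L_{34}+R_{34})\ge0 .
\]
Its kernel is spanned by $\epsilon\epsilon^*$, where $\epsilon$ is the product of the antisymmetric vectors in the factors $(1,2)$ and $(3,4)$. So $r^{8\lambda}\Psi\to m(z_1,z_3)\,\epsilon\epsilon^*$.

On $\epsilon$, the operators $E^{(1)}_{ab}+E^{(2)}_{ab}$ and $E^{(3)}_{ab}+E^{(4)}_{ab}$ act as the scalar $1_{\{a=b\}}$. Passing to the limit in \eqref{KZ} therefore gives
\[
m=c\,\bigl(|z_1-z_3|^2\,|z_1-\bar z_3|^2\,\eta_1\eta_3\bigr)^{-2\lambda}
\]
for a constant $c$.

First translate $z_3,z_4$ by a real $\ell\to\infty$. The system depends analytically on $1/\ell$ and decouples at $1/\ell=0$. By Lemma \ref{frob},
\[
\ell^{8\lambda}\Psi\to\Psi(z_1,z_2)\otimes\Psi(z_3,z_4).
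\]
Lemma \ref{lev}, with parameter $1/\ell$, allows us to exchange this limit with $r\to0$. Part 2 of Lemma \ref{quartic} then shows that $c\ne0$.

Next use Lemma \ref{lev} with parameter $1/s$. If $M$ were zero, we would get $s^{8\lambda}m(z_1+\ii s,z_3+\ii s)\to0$. This forces $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{main}]
Since $2\theta$ is not an integer, single-valuedness of $h$ at $t=0$ forces
\[
h=b_1|Y_1|^2+b_2|Y_2|^2 .
\]
Single-valuedness at $t=1$ forces $b_1\mu_1\nu_1+b_2\mu_2\nu_2=0$. By \eqref{gauss} and $h\not\equiv0$, we get $b_1b_2<0$.

Suppose that $h\ge0$. The functions $Y_1,Y_2$ have no common zero, and their ratio is an open map. Hence $h>0$ on $\C\setminus\{0,1\}$. Locally $h=|Y|^2(1-|\phi|^2)$ with $Y,\phi$ holomorphic, so $\log h$ is superharmonic.

At $t=0$, the function $h$ has exact order $|t|^{2-4\theta}$. The limit in Lemma \ref{bulk} is symmetric in the $z_j$, hence in $e_1,e_2,e_3$. So $h$ has exact order $|1-t|^{2-4\theta}$ at $1$ and $|t|^{-2\theta}$ at $\infty$. Therefore the superharmonic function
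\[
\log\bigl(|t(1-t)|^2h(t)\bigr)
\]
tends to $+\infty$ at $0$, $1$ and $\infty$. This contradicts the minimum principle.

Thus $h$ takes a negative value, and so does $g_\beta$. By \eqref{criterion}, $\beta\notin\Lambda_4$.
\end{proof}

\section{Wishart exponential families and relations with permanental processes}\label{appl}

For $\beta\in\Lambda_n$ and $y\in\mathcal P_n$, the Wishart law on $\mathcal Q_n$ is
\[
\gamma_{\beta,y}(dP)=\Delta_n(y)^\beta e^{-y(P)}R_\beta(dP).
\]
For $\beta>1/2$ its density is given by Theorem \ref{density}. Let
\[
K_y(x,x')=\sum_{i,j}(H(y)^{-1})_{ij}\,x^ix'^j
\]
be the Christoffel--Darboux kernel of $y$. Under $\gamma_{\beta,y}$ we have, for $t_j\ge0$,
\begin{equation}\label{perma}
{\bf E}\exp\Bigl(-\sum_jt_jP(x_j)\Bigr)=\det\bigl(I+(K_y(x_i,x_j)t_j)\bigr)^{-\beta}.
\end{equation}
In particular the mean is $\beta K_y(x,x)$ and the covariance is $\beta K_y(x,x')^2$. Put $\Lambda_\infty=\bigcap_n\Lambda_n$.

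\begin{cor}
The Gindikin set of the Hermitian Toeplitz matrices of order $n+1$ is $\Lambda_n$. Consequently, every linear model of real or complex Toeplitz concentration matrices, of any order and bandwidth, carries a Wishart family with Laplace transform $\det^{-\beta}$ for all $\beta\ge1$ and all $\beta=1-1/p$.
\end{cor}

\begin{proof}
In the basis $(x-\ii)^j(x+\ii)^{n-j}$, the Hermitian form $y(q\bar q)$ has a Toeplitz matrix. This is a linear bijection between Hankel and Hermitian Toeplitz matrices. It preserves positivity and multiplies determinants by a positive constant. Restricting a Laplace transform to a subspace corresponds to projecting the measure.
\end{proof}

A {\it permanental process} with kernel $K$ and index $\beta$ is a nonnegative process whose Laplace transforms have the form \eqref{perma}. Its moments are the $\beta$-permanents of the matrices $(K(x_i,x_j))$ (Vere-Jones 1997). Shirai and Takahashi (2003) conjectured that these are nonnegative for all real positive semidefinite matrices and all $\beta\ge1/2$. Br\"and\'en (2012) showed that this holds only for half-integers. For the classical kernels of random matrix theory, much of the conjectured range survives.

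\begin{cor}
\begin{enumerate}
\item Permanental processes with the sine, Airy and Bessel kernels exist for every $\beta\in\Lambda_\infty$. This includes all $\beta\ge1$ and all $\beta=1-1/p$.
\item Let $K$ be a smooth real covariance kernel near $0\in\R$. Suppose that the matrix $(\partial_x^i\partial_{x'}^jK(0,0))_{0\le i,j\le n}$ is invertible. If a permanental process with kernel $K$ and index $\beta$ exists, then $\beta\in\Lambda_n$.
\end{enumerate}
In particular, the set of indices of the sine kernel is exactly $\Lambda_\infty$, and it does not meet $(\frac12,\frac23)$.
\end{cor}

\begin{proof}
1. These kernels are pointwise limits of rescaled and weighted Christoffel--Darboux kernels of the Hermite and Laguerre weights. Pass to the limit in \eqref{perma}.

2. Fix distinct $u_0,\ldots,u_{2n}$. Put $x_j=\varepsilon u_j$ and replace $t_j$ by $\varepsilon^{-2n-1}t_j$. A principal minor of $(K(x_i,x_j))$, indexed by a set $S$ of size $r$, equals
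\[
\varepsilon^{r(r-1)}\bigl(c_r\V(u_S)^2+o(1)\bigr),
\]
and $c_{n+1}>0$ by hypothesis. The exponent $r(r-1)-(2n+1)r$ is smallest only at $r=n+1$. So $\varepsilon^{(n+1)^2}$ times the determinant in \eqref{perma} tends to
\[
c_{n+1}\sum_{|S|=n+1}\V(u_S)^2\prod_{j\in S}t_j=c_{n+1}\,\Delta_n\Bigl(\sum_jt_j\delta_{u_j}\Bigr).
\]
The evaluations $\delta_{u_j}$ form a basis of $V_n^*$. Hence $\Delta_n^{-\beta}$ is the Laplace transform of a positive measure on an open subset of $\mathcal P_n$. By uniqueness this measure is $R_\beta$.

The sine kernel has a spectral density, so it satisfies the hypothesis for every $n$.
\end{proof}

\section{Appendix}

\begin{lem}\label{frob}
Consider an integrable system
\[
d\Theta=\Bigl(\sum_jB_j\,\frac{d\eta_j}{\eta_j}+\omega_0\Bigr)\Theta
\]
on a polydisc in the variables $(\xi,\eta)$. Suppose that $\omega_0$ is holomorphic and that the constant matrices $B_j$ have no positive integer eigenvalue. Then every solution of the system induced on $\eta=0$, with values in $\bigcap\ker B_j$, extends uniquely to a holomorphic solution. The extension depends holomorphically on parameters.
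\end{lem}

\begin{proof}
Integrability implies that $B_j$ commutes with the system induced on $\eta_j=0$. So we can extend in one variable $\eta_j$ at a time. The equation in $\eta_j$ determines a convergent power series, since $m-B_j$ is invertible for $m\ge1$. By integrability, the error in each of the other equations solves the equation in $\eta_j$. It vanishes at $\eta_j=0$, hence identically.
\end{proof}

\begin{lem}\label{lev}
Let $\dot\Theta=(B/r+E(r,\zeta))\Theta$ for $0<r\le1$, where $B\ge0$ is a constant Hermitian matrix and $E$ is bounded and continuous. Suppose that $\Theta(1,\zeta)$ is continuous in the parameter $\zeta$. Then $\Theta(0,\zeta)=\lim_{r\downarrow0}\Theta(r,\zeta)$ exists locally uniformly, lies in $\ker B$, and is continuous in $\zeta$.
\end{lem}

\begin{proof}
We have
\[
\Theta(r)=r^B\Theta(1)-\int_r^1(r/u)^BE(u)\Theta(u)\,du ,
\]
and $\|(r/u)^B\|\le1$. Gronwall's inequality bounds $\Theta$. As $r\to0$, the matrix $(r/u)^B$ tends to the projection onto $\ker B$. Dominated convergence gives the result.
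\end{proof}

\end{document}
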